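\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\G}{\Gamma}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cos}{\mathrm{Cos}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\RW}{\mathrm{R}_{12}(5,2)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{center}
{\bf\large Tetravalent edge-transitive graphs of girth $5$:\\ classification and typical symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the tetravalent edge-transitive graphs of girth $5$. With exactly seven exceptions, of orders $24$, $27$, $55$, $90$, $165$, $300$ and $600$, the $5$-cycles of such a graph either partition its edge set or are the faces of a map of type $\{5,4\}$. It follows that only four tetravalent graphs of girth $5$ are $2$-arc-transitive. It also follows that none has more than two half-arc-transitive groups of automorphisms, which answers a question of Anton\v ci\v c and \v Sparl. We then count the graphs of the first kind of order $c\cdot 2^k$, where $c$ is a fixed admissible odd number. At least $2^{(3/20-o(1))k^2}$ of them are half-arc-transitive and at most $2^{(5/34+o(1))k^2}$ are arc-transitive. Contrary to what the small examples suggest, almost all of them are therefore half-arc-transitive.
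\end{abstract}

\begin{quotation}
Math. Subj. Class.: 05C25, 05C30, 20B25, 20E07.
\end{quotation}

\section{Introduction}

All graphs in this paper are finite, simple and connected unless stated otherwise. For notions not recalled in Section~\ref{sec:prelim} see~\cite{GR}.

Short cycles severely restrict a highly symmetric graph of small valence. In valence $4$, half-arc-transitive actions on graphs of girth $3$ and $4$ were described in~\cite{MX,MN}. Poto\v cnik and Wilson~\cite{PW} then treated all tetravalent edge-transitive graphs of girth at most $4$ (see also~\cite{BD}). For girth $5$, Anton\v ci\v c and \v Sparl~\cite{AS} studied the graphs admitting a half-arc-transitive group. They showed that, apart from two graphs, all $5$-cycles are directed and each edge lies on at most two of them. They also asked whether such a graph can have more than two half-arc-transitive groups.

Their examination of the census raises a further problem. Among the examples of order at most $1000$ with one $5$-cycle through each edge, $52$ are arc-transitive and only $39$ are half-arc-transitive. Which behaviour is typical? Covers with a prescribed automorphism group are now known to exist in great generality~\cite{Pot,Spi}, and there are $n^{\Theta(\log n)}$ graphs of order at most $n$ of various symmetry types~\cite{PSV}. These results do not compare two types with each other. The related problem of comparing chiral and reflexible maps is considered in~\cite{CT} for symmetric and alternating groups.
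\medskip

In this paper we first settle the case of girth $5$ for all tetravalent edge-transitive graphs. In Section~\ref{sec:corners} we show that, with the two exceptions from~\cite{AS}, no path of length $2$ lies on two $5$-cycles. Graphs in which every such path lies on exactly one $5$-cycle are pentagraphs in the sense of Perkel~\cite{Per}. In Section~\ref{sec:three} we find that exactly five tetravalent pentagraphs are edge-transitive. They come from classical groups of Coxeter, and what is claimed here is the completeness of the list. This gives the classification (see Theorem~\ref{the:class}) and a negative answer to the above question of Anton\v ci\v c and \v Sparl (see Theorem~\ref{the:two}).

We then turn to the graphs with one $5$-cycle through each edge. We construct many of them in Section~\ref{sec:many} and bound the number of arc-transitive ones in Section~\ref{sec:few}. The upper bound is obtained by embedding each small section of the group into a module that is projective over the vertex stabilizer, and a fixed-space inequality in the spirit of Scott~\cite{Sco} keeps this module small. The outcome is that almost all these graphs are half-arc-transitive (see Theorem~\ref{the:typical}). We prove this for orders with a fixed odd part. We do not prove it for unrestricted orders, nor for graphs with two $5$-cycles through each edge.

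\section{Preliminaries}
\label{sec:prelim}

A group of automorphisms is {\em half-arc-transitive} if it is transitive on vertices and edges but not on arcs. Such a group preserves an orientation of the edges. A graph is half-arc-transitive if its full automorphism group is. We write $\Cos(G,H,g)$ for the graph on the left cosets of $H$ in $G$ whose edges are the $G$-images of $\{H,gH\}$. The dihedral group of order $2m$ is $D_m$, the normal Klein subgroup of $S_4$ is $V_4$, and logarithms are to base $2$.

A {\em pentagon} is a $5$-cycle and a {\em corner} is a path of length $2$. A tetravalent graph of girth $5$ has at least $17$ vertices, and each of its $3$-arcs lies on at most one pentagon. If it is edge-transitive then, not being bipartite, it is vertex-transitive. We denote by $\lambda$ the number of pentagons through an edge.

The following combines \cite[Theorem~5.5, Propositions~6.1 and~6.3, Corollary~6.2]{AS}.

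\begin{theorem}\label{the:AS}
Let $\G$ be a tetravalent graph of girth $5$ with a half-arc-transitive group $G$, other than the Doyle--Holt graph (of order $27$) and the Rose window graph $\RW$ (of order $24$). Then every pentagon is directed and is rotated by an element of $G$. Each corner lies on at most one pentagon, and $\lambda\le2$. If $\lambda=1$ then $|G_v|=2$.
\end{theorem}

The two exceptional graphs have $\lambda=5$. Their automorphism groups are regular on edges and on arcs, respectively (see~\cite{AS}).

We need two presentations due to Coxeter~\cite{Cox}, those of his groups $G^{5,5,5}$ and $(5,4\mid2,5)$:
\begin{align}
\langle a,b,t\mid a^2,\,b^2,\,(ab)^2,\,t^2,\,(ta)^5,\,(tb)^5,\,(tab)^5\rangle&\cong\PSL(2,11),\label{eq:L}\\
\langle \rho,e\mid \rho^4,\,e^2,\,(e\rho)^5,\,(e\rho^2)^5\rangle&\cong A_6.\label{eq:A}
\end{align}
The symmetry group of the $120$-cell is the Coxeter group $H_4$. Its generators $s_1,s_2,s_3,t$ form a path with labels $3,3,5$, and the vertex stabilizer is $\langle s_1,s_2,s_3\rangle\cong S_4$. The rotation subgroup $H_4^+$ is a central product of two copies of $\mathrm{SL}(2,5)$. Hence every normal subgroup of $H_4$ or $H_4^+$ is central or has order at least $120$.

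Finally, by \cite[Theorem~4.1]{ZF}, if a group is arc-transitive but not $2$-arc-transitive on a pentavalent graph and has solvable vertex stabilizers, then these are isomorphic to $\ZZ_5$, $D_5$ or $D_{10}$.

\section{Corners lying on more than one $5$-cycle}
\label{sec:corners}

Throughout this section and the next, $\G$ is a tetravalent edge-transitive graph of girth $5$ and order $n$, other than the Doyle--Holt graph and $\RW$, and $A=\Aut(\G)$. We show that each corner lies on at most one pentagon. By Theorem~\ref{the:AS} we may assume that $\G$ is arc-transitive. The group induced by $A_v$ on the neighbors of $v$, the {\em local group}, is then $\ZZ_4$, $V_4$, $D_4$, $A_4$ or $S_4$. In the first two cases $A$ is regular on arcs.

\begin{lemma}\label{lem:2at}
If the local group is $A_4$ or $S_4$, then each corner lies on exactly one pentagon.
\end{lemma}

\begin{proof}
All corners lie on the same number $m\in\{1,2,3\}$ of pentagons. The twelve vertices at distance $2$ from $v$ induce an $m$-regular subgraph $\Sigma$. If $m=3$ then $\G$ is a Moore graph of valence $4$ and diameter $2$, which does not exist (see~\cite{GR}).

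Suppose $m=2$. For an edge $uv$, the $3$-arcs $(u',u,v,v')$ lying on no pentagon define a bijection between the other neighbors of $u$ and the other neighbors of $v$. An automorphism fixing $v$ and its neighbors thus fixes all neighbors of $u$, so it is trivial by connectedness. Hence $A_v$ contains $A_4$. These bijections identify the vertices of $\Sigma$ with the ordered pairs of distinct neighbors of $v$, so $\Sigma$ is a possibly disconnected Cayley graph of $A_4$ of valence $2$. Its connection set consists of two mutually inverse elements of order $3$ or of two commuting involutions. It therefore contains a cycle of length $3$ or $4$, a contradiction.
\end{proof}

Suppose next that the local group is $\langle\rho\rangle\cong\ZZ_4$. The conjugates of $\rho$ give a rotation at each vertex. The {\em turn} of a $2$-arc $(u,v,w)$ is the exponent $i\in\ZZ_4\setminus\{0\}$ for which the $i$-th power of the rotation at $v$ takes $u$ to $w$. Reversing a $2$-arc negates its turn, and walks with the same sequence of turns lie in the same $A$-orbit.

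\begin{lemma}\label{lem:z4}
If the local group is $\ZZ_4$, then all five turns along a pentagon are equal.
\end{lemma}

\begin{proof}
Two consecutive turns of a pentagon determine the next one. A pentagon contains ten $3$-arcs and there are only nine pairs of turns, so every pentagon has a nontrivial stabilizer. If this contains a rotation we are done. Otherwise it contains a reflection, and the turns are $(2,i,j,-j,-i)$.

Suppose they are not all equal. Then $i\ne2$, as otherwise $(2,2)$ is followed by both $j$ and $2$. Replacing $\rho$ by $\rho^{-1}$ if necessary, we may assume $i=1$. Then $j\ne-1$, as otherwise $(1,-1)$ is followed by both $1$ and $2$.

Let $e$ be the involution reversing an edge at $v$. Since $A$ is regular on arcs,
$$e\rho^2\cdot e\rho\cdot e\rho^j\cdot e\rho^{-j}\cdot e\rho^{-1}=1.$$
Put $x=e\rho^2$ and $y=\rho x\rho^{-1}$. Conjugation by $\rho$ permutes $x,y,x^{-1},y^{-1}$ cyclically. Hence $A=\langle x,y\rangle\langle\rho\rangle$ and $n\le|\langle x,y\rangle|$.

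If $j=2$, the relation and its conjugate read $x^2=y^3$ and $y^2=x^{-3}$. They give $y=x^5$ and $x^{13}=1$, so $n\le13$.

If $j=1$, they read $x^2=yxy$ and $y^2=x^{-1}yx^{-1}$. Then $x^3=(xy)^2$ and $y^3=(yx^{-1})^2$ are central in $\langle x,y\rangle$. Modulo these two elements we have $x^{-1}=yxy$ and $y^{-1}=x^{-1}yx^{-1}=yx^2y$, whence $x=y=1$. So $\langle x,y\rangle$ is abelian, which gives $x=y^2$, $y^5=1$ and $n\le5$. Both cases contradict $n\ge17$.
\end{proof}

For the remaining two local groups we pass to a double cover. A {\em pairing} is an $A$-invariant choice, at each vertex, of a partition of the four edges into two pairs. There are three pairings if the local group is $V_4$ and one if it is $D_4$. A corner is {\em straight} if its two edges form a pair.

\begin{lemma}\label{lem:cover}
For any pairing, no pentagon has exactly two or exactly four straight corners, and each corner lies on at most one pentagon without straight corners.
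\end{lemma}

\begin{proof}
Consider the pairs $(v,P)$, where $P$ is one of the two pairs of edges at $v$. Put an arc from $(u,P)$ to $(v,P')$ if $uv\in P$ and $uv\notin P'$. This is an oriented double cover of $\G$ whose edges correspond to the arcs of $\G$. Each component $\Sigma$ therefore has a half-arc-transitive group and girth at least $5$. If $\Sigma$ were one of the two exceptions of Theorem~\ref{the:AS}, then $n\ge17$ would force $\G\cong\Sigma$, which is excluded.

A lifted walk changes direction relative to the orientation exactly at the straight corners. So a pentagon with an even number of straight corners lifts to pentagons, and these are directed only if that number is $0$. Now apply Theorem~\ref{the:AS} to $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:v4d4}
If the local group is $V_4$ or $D_4$, then for any pairing each pentagon has five straight corners or none.
\end{lemma}

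\begin{proof}
Let the local group be $V_4$. Each corner is straight for exactly one of the pairings $\alpha,\beta,\gamma$, which we call its type. Walks with the same sequence of types lie in the same $A$-orbit, so two consecutive types on a pentagon determine the next one. By Lemma~\ref{lem:cover} a pentagon with more than one type reads $\alpha\alpha\alpha\beta\gamma$ or $\alpha\alpha\beta\alpha\gamma$, up to renaming. In the first case $\alpha\alpha$ is followed by both $\alpha$ and $\beta$. In the second it is followed by $\beta$ in one direction and by $\gamma$ in the other. Both are impossible.

Let the local group be $D_4$. Suppose a pentagon $(u,v,w,x,y)$ has exactly three straight corners. Two of them are consecutive, say those at $u$ and $v$. An automorphism reversing $uv$ reverses $(y,u,v,w)$ and so reflects the pentagon. Thus the corners at $w$ and $y$ are not straight. The arc stabilizer $A_{uv}$ fixes $(y,u,v,w)$, and hence the whole pentagon. Comparing orders gives $A_{vw}=A_{uv}$, so $A_{vw}$ fixes $x$. This is impossible for the local group $D_4$.

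Suppose a pentagon has exactly one straight corner. The $8n$ $3$-arcs whose first corner is straight and whose second is not form one $A$-orbit. Each of them therefore lies on such a pentagon, and each such pentagon contains two of them. So there are $4n$ such pentagons. Each contains three paths of length $3$ with no straight corner, but $\G$ has only $8n$ such paths, a contradiction.
\end{proof}

A corner lies on at most one pentagon with constant turn, and on at most one with five straight corners. The four lemmas thus give the following.

\begin{proposition}\label{pro:corner}
Each corner of $\G$ lies on at most one pentagon. In particular, $\lambda\le3$.
\end{proposition}

\section{Graphs with three $5$-cycles through each edge}
\label{sec:three}

We first describe five graphs in which every corner lies on a pentagon. Let $P_{600}$ be the skeleton of the $120$-cell and $P_{300}$ its antipodal quotient. Both are $2$-arc-transitive and have girth $5$.

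Let $L$ be the group~\eqref{eq:L} and $V=\langle a,b\rangle$, so that $N_L(V)\cong A_4$. Put
$$P_{165}=\Cos(L,V,t)\quad\text{and}\quad P_{55}=\Cos(L,N_L(V),t).$$
The presentation admits a group $S_3$ of automorphisms permuting $a,b,ab$ and fixing $t$. Its elements of order $3$ are inner, so $t$ centralizes a subgroup of order $3$ of $N_L(V)$. Both graphs are thus tetravalent with local group $S_4$, and $P_{165}$ covers $P_{55}$. They are not complete, so they have no triangles, and the relators give a pentagon through each corner.

Suppose $P_{55}$ has a $4$-cycle. One of the three extensions of a $2$-arc lies on a pentagon, and so on no $4$-cycle. The other two are interchanged by an automorphism, so both lie on $4$-cycles. Each vertex at distance $2$ from $v$ then has three neighbors at distance $1$ from $v$ and one at distance $2$. This forces order $9$, a contradiction. So both graphs have girth $5$.

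The permutations $\rho=(1234)(56)$ and $e=(15)(34)$ satisfy the relations~\eqref{eq:A}. Put $P_{90}=\Cos(A_6,\langle\rho\rangle,e)$. Its vertices may be viewed as the conjugates of $\rho$. The neighbors of $\rho$ form the $\langle\rho\rangle$-orbit of $(5243)(16)$, and the other three neighbors of that vertex are
$$(6453)(12),\qquad(1325)(46),\qquad(6542)(13).$$
These lie in three further $\langle\rho\rangle$-orbits of length $4$, so $P_{90}$ has girth $5$. Note also that no permutation both inverts $\rho$ and centralizes $e$. Such a permutation would preserve $\{5,6\}$ and $\{2,6\}$, and so would fix $6,5,2$ and $1$.

\begin{proposition}\label{pro:three}
If $\lambda=3$, then $\G$ is one of $P_{55}$, $P_{90}$, $P_{165}$, $P_{300}$ and $P_{600}$. If $\G$ is also $2$-arc-transitive, it is not $P_{90}$.
\end{proposition}

\begin{proof}
By Theorem~\ref{the:AS}, $\G$ is arc-transitive. Each corner lies on exactly one pentagon, so an automorphism fixing $v$ and its neighbors also fixes their neighbors. Thus $A_v\le S_4$, acting on the edges $1,2,3,4$ at $v$.

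For $i\le3$ let $C_i$ be the pentagon containing the edges $i$ and $4$. The stabilizer of the edge $4$ acts on its two ends and on $\{C_1,C_2,C_3\}$, and this embeds it in $\ZZ_2\times S_3$. We write $t$ for the element reversing the edge and preserving each $C_i$, if it exists. If $g$ reverses the edge $4$ and preserves $C_i$, and $a\in A_v$ interchanges $i$ and $4$, then $ga$ rotates $C_i$ by one step. Hence
\begin{equation}\label{eq:hol}
(ga)^5\ \text{lies in $A_v$ and fixes $i$ and $4$.}
\end{equation}
Two situations will recur.

(a) Suppose $V_4\le A_v$, the element $t$ exists, and $(ta)^5=1$ for all three involutions $a\in V_4$. By~\eqref{eq:L}, $\langle V_4,t\rangle$ is an arc-transitive copy of $\PSL(2,11)$. Its vertex stabilizer is $V_4$ or $A_4$, so $\G$ is $P_{165}$ or $P_{55}$.

(b) Suppose $A$ is a quotient of $H_4$ or $H_4^+$, with the standard generators mapping to generators of $A_v$ and to a reversal of the edge $4$. Then $\G$ is a normal quotient of $P_{600}$. As $n\ge17$, the kernel is central, and $\G$ is $P_{600}$ or $P_{300}$.

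If $A_v=V_4$, then $t$ exists by Lemma~\ref{lem:v4d4}, and~\eqref{eq:hol} gives (a). If $A_v=\ZZ_4$, then the relations~\eqref{eq:A} hold by Lemma~\ref{lem:z4}, and $\G\cong P_{90}$.

Let $A_v=D_4$, with pairs $\{1,3\}$ and $\{2,4\}$, and let $\sigma=(13)$. By Lemma~\ref{lem:v4d4} every reversal of the edge $4$ preserves $C_2$. As $\sigma$ interchanges $C_1$ and $C_3$, the element $t$ exists. By~\eqref{eq:hol} we have $(ta)^5=1$ for $a=(14)(23)$ and $a=(12)(34)$. So either (a) holds or $(t(13)(24))^5=\sigma$. In the latter case $e=t\sigma$ and $\rho=\sigma(14)(23)$ satisfy~\eqref{eq:A} and generate an arc-transitive copy of $A_6$. It does not contain $\sigma$, which inverts $\rho$ and centralizes $e$. Hence $\G\cong P_{90}$.

Let $A_v=A_4$. If $t$ exists, then~\eqref{eq:hol} gives (a). Otherwise some involution $g$ reverses the edge $4$, preserves $C_3$ and interchanges $C_1$ with $C_2$. With $h=(123)$ and $a=(12)(34)$ we have
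$$h^3=a^2=g^2=(h^{-1}a)^3=(h^{-1}g)^2=(ag)^5=1.$$
These are the defining relations of $H_4^+$ on the generators $s_1s_2$, $s_1s_3$, $s_1t$, so (b) holds.

Finally let $A_v=S_4$. Then $t$ exists, and $(t(34))^5\in\langle(12)\rangle$ by~\eqref{eq:hol}. If this element is trivial, (b) holds. Otherwise $(t(12)(34))^5=1$, and conjugating by the stabilizer of the edge $4$ gives (a).
\end{proof}

\section{The classification and half-arc-transitive subgroups}
\label{sec:class}

Suppose each corner lies on at most one pentagon. Join two edges at a vertex if they lie on a common pentagon. This gives a simple $\lambda$-regular graph on four points. For $\lambda=2$ it is a $4$-cycle, so gluing a disc into each pentagon produces a closed surface.

For $\lambda=1$ the pentagons partition the edge set, and by the girth assumption two of them share at most one vertex. They are thus the vertices of a pentavalent graph $X$ whose edges are the vertices of $\G$. The edges at each vertex of $X$ carry a cyclic order, defined up to reversal. We have established the following.

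\begin{theorem}\label{the:class}
Let $\G$ be a tetravalent edge-transitive graph of girth $5$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\lambda=1$. There is a pentavalent graph $X$ with a cyclic order, up to reversal, of the edges at each vertex, and an arc-transitive group preserving these orders. The vertices of $\G$ are the edges of $X$, and two are adjacent when they are consecutive at a common end.
\item[(ii)] $\lambda=2$, and $\G$ is the skeleton of an edge-transitive map of type $\{5,4\}$ whose faces are the pentagons.
\item[(iii)] $\lambda=3$, and $\G$ is one of $P_{55}$, $P_{90}$, $P_{165}$, $P_{300}$ and $P_{600}$.
\item[(iv)] $\lambda=5$, and $\G$ is $\RW$ or the Doyle--Holt graph.
\end{enumerate}
In particular, $P_{55}$, $P_{165}$, $P_{300}$ and $P_{600}$ are the only tetravalent $2$-arc-transitive graphs of girth $5$.
\end{theorem}

Both (i) and (ii) contain infinitely many graphs by \cite[Theorem~6.7]{AS}.

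\begin{lemma}\label{lem:stab}
In cases (i) and (ii), $A_v$ acts faithfully on the neighbors of $v$ as a subgroup of $D_4$. Moreover, the stabilizer of a pentagon has at most one subgroup of order $5$.
\end{lemma}

\begin{proof}
In case (ii), an automorphism of the map fixing a flag is trivial, and both claims follow. In case (i), $A$ is faithful and arc-transitive on $X$, with local group inside $D_5$. The stabilizer $A_C$ of a pentagon $C$ is therefore $\ZZ_5$, $D_5$ or $D_{10}$, and its kernel on $C$ has order at most $2$. Let $C,C'$ be the pentagons at $v$. A nontrivial element fixing both pointwise would be central in $\langle A_C,A_{C'}\rangle$. This group is vertex-transitive on $\G$, so the element would fix every vertex.
\end{proof}

We can now answer \cite[Question~6.9]{AS}.

\begin{theorem}\label{the:two}
The automorphism group of a tetravalent graph of girth $5$ has at most two half-arc-transitive subgroups.
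\end{theorem}

\begin{proof}
Let $H$ be such a subgroup. Case (iii) is excluded by Theorem~\ref{the:AS}. In cases (i) and (ii), let $R$ be generated by the subgroups of order $5$ of the pentagon stabilizers. Then $R$ is vertex-transitive, and $R\le H$ by Theorem~\ref{the:AS} and Lemma~\ref{lem:stab}. So $H=RH_v$ is determined by $H_v$.

In case (i), $H_v$ is generated by an involution interchanging the two pentagons at $v$, and $D_4$ has two such involutions. In case (ii) the faces are directed, so the orbits of $H_v$ are the two pairs of opposite edges at $v$. Exactly two subgroups of $D_4$ have these orbits.

For the Doyle--Holt graph, $H=A$. For $\RW$, the subgroup $H$ has index $2$ and contains no edge reversal, so it is determined by the pairing into orbits of $H_v$. Every pentagon has an even number of straight corners for this pairing. The numbers of straight corners for the three partitions at each vertex add up to $5$, so at most two pairings qualify.
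\end{proof}

\section{Constructing graphs with one $5$-cycle through each edge}
\label{sec:many}

Let $\Delta=\langle x,y\mid x^2,y^5\rangle$. We call an odd number $c$ {\em admissible} if $\Delta$ has a quotient of order $c\cdot2^j$, for some $j$, in which $y\neq1$. For instance, $5$ is admissible. Fix such a $c$.

The kernel of this quotient is a free product of groups of order $2$ and a free group, so it is residually a finite $2$-group. Hence it contains a free subgroup $F_*$ of $2$-power index, normal in $\Delta$, such that $\Cos(\Delta/F_*,\langle x\rangle,y)$ has girth $5$ and $\lambda=1$. For every normal subgroup $N$ of finite index inside $F_*$, the graph $\Cos(\Delta/N,\langle x\rangle,y)$ has the same two properties. It has order $|\Delta:N|/2$, and $\Delta/N$ is half-arc-transitive on it.

We first find free modules near the top of $\Delta$. The use of Lie powers for this purpose goes back to Bryant and Kov\'acs~\cite{BK}.

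\begin{lemma}\label{lem:free}
Let $F\le F_*$ be normal of finite index in $\Delta$, and let $Q=\Delta/F$. For every sufficiently large $g$ there is a normal subgroup $N_0$ of $\Delta$, of $2$-power index at most $2^{50g}$ in $F$, that maps $\Delta$-equivariantly onto $(\FF_2Q)^g$.
\end{lemma}

\begin{proof}
The module $V=F/F^2[F,F]$ has dimension $d=1+3|Q|/10$. It is the cycle space of the pentavalent graph $X$ belonging to $F$. As $X$ is vertex-transitive, it is $5$-edge-connected, and so $Q$ is faithful on $V$. Over $\overline{\FF}_2$ some point of the projective space of $V^*$ then has trivial stabilizer. Evaluating forms on its orbit shows that some tensor power $V^{\otimes p}$ has a nonzero free summand.

Let $F=Z_1\ge Z_2\ge\cdots$ be the Zassenhaus $2$-filtration, and let $L_i=Z_i/Z_{i+1}$. These are the components of the free restricted Lie algebra on $V$ (see~\cite{Laz}). Thus $d_i=\dim L_i\sim d^i/i$, and the bracket $L_i\otimes V\to L_{i+1}$ has kernel and cokernel of dimension $o(d_i)$.

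Free $\FF_2Q$-modules are injective, and a submodule of dimension $s$ of a free module lies in a free summand of rank at most $s$. Let $f_i$ be the proportion of $\dim L_i$ outside a largest free summand. Comparing $L_{i+p}$ with $L_i\otimes V^{\otimes p}$ gives $f_{i+p}\le\theta f_i+o(1)$ for some $\theta<1$. Hence $f_i\to0$.

Choose $i$ with $d_{i-1}<20g\le d_i$. Then $L_i$ has a free quotient $L_i/Y$ of dimension between $10g-|Q|$ and $10g$. Let $N_0$ be the preimage of $Y$ in $Z_i$. Then $\log|F:N_0|\le2d_{i-1}+10g\le50g$.

The $\FF_2Q$-module $N_0/[N_0,F]N_0^2Z_{i+2}$ contains $L_{i+1}/[Y,V]$. The free module $(L_i/Y)\otimes V$ has rank at least $2g$ and maps to this submodule with kernel of dimension $o(g)$. Its image therefore contains a free module of rank $g$, which splits off.
\end{proof}

\begin{proposition}\label{pro:many}
There are at least $2^{(3/20-o(1))k^2}$ pairwise nonisomorphic tetravalent graphs of girth $5$ and order $c\cdot2^k$ with $\lambda=1$ that admit a half-arc-transitive group.
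\end{proposition}

\begin{proof}
Fix a large $t$ and a normal subgroup $F_0$ of $\Delta$ of large $2$-power index in $F_*$. Let $S$ be the regular $\FF_2(\Delta/F_0)$-module and $q=\dim S$. Regard $S^{tb}$ as a sum of $t$ blocks $S^b$, and let $U$ be the group of block upper unitriangular matrices. Then $\log|U|=(bq)^2t(t-1)/2$.

For $u\in U$ let $M_u$ be the $\Delta$-module obtained by conjugating the action of $x$ by $u$ and keeping that of $y$. As $S$ is free over $\langle x\rangle$ and $\langle y\rangle$, the centralizers of $x$ and $y$ in $U$ have orders $|U|^{1/2}$ and $|U|^{1/5}$. So there are $|U|^{1/2}$ distinct actions.

An isomorphism from a given module onto some $M_u$ is determined by two choices. The first is a chain of submodules with its $t$ factors identified with $S^b$. Each term of such a chain has at most $tb$ generators, so there are at most $2^{t^2b^2q}$ choices. The second is a $y$-invariant splitting of the chain, for which there are $|U|^{1/5}$ choices. The logarithm of the number of isomorphism classes of the $M_u$ is thus at least
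$$(tbq)^2\Big(\frac3{20}\Big(1-\frac1t\Big)-\frac1q\Big).$$

The $t$-th Zassenhaus subgroup $F$ of $F_0$ acts trivially on every $M_u$. Apply Lemma~\ref{lem:free} to $F$ with $g=\lceil k/q\rceil+tq$. Write $|\Delta:N_0|=c\cdot2^h$ and $k+1-h=tbq+j$ with $0\le j<tq$. Then $tbq\ge(1-50/q-o(1))k$.

Each module $M_u\oplus\FF_2^{\,j}$ has at most $g$ generators. It is therefore isomorphic to $N_0/N$ for some normal subgroup $N$ of index $c\cdot2^{k+1}$ in $\Delta$, and nonisomorphic modules give distinct subgroups. By Lemma~\ref{lem:stab} a graph of order $n$ arises from at most $(8n)^2$ subgroups $N$. Letting $t$ and $q$ grow completes the proof.
\end{proof}

\section{Counting the arc-transitive examples}
\label{sec:few}

Let $\G$ be arc-transitive of order $n$ with $\lambda=1$. By Lemma~\ref{lem:stab}, $A_v$ contains a subgroup $B$ of order $4$ acting regularly on the neighbors. Let $r\in B$ be the involution reflecting both pentagons at $v$, and let $y$ be a rotation of order $5$ of one of them. Then $D=\langle r,y\rangle\cong D_5$, and $G=\langle B,y\rangle$ is a quotient of order $4n$ or $8n$ of
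$$\Lambda=B*_{\langle r\rangle}D.$$
The graph is determined by this quotient and by $G_v$, for which there are at most $8n$ choices. It thus suffices to count the normal subgroups of $\Lambda$ of index $c\cdot2^k$, for each of the two groups $B$.

Let $\Lambda^0\cong\ZZ_5*\ZZ_5$ be the kernel of the map $\Lambda\to B$ that kills $y$. For an $\FF_2\Lambda$-module $V$ put $v_0=\dim V^y$ and $v'=\dim V-v_0$, and similarly for other letters. The summand $[V,y]$ is a sum of copies of the $4$-dimensional simple projective $\FF_2D$-module. Hence
\begin{equation}\label{eq:fix}
\dim V^r=v'/2+\dim V^D.
\end{equation}

Let $K_0$ be the intersection of $\Lambda^0$ with all normal subgroups of index at most $c!$. In a quotient of order $c\cdot2^k$, the core of a Sylow $2$-subgroup has index at most $c!$. So the image of $K_0$ is a $2$-group, and it centralizes every chief factor of $2$-power order.

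Let $K\le K_0^2[K_0,K_0]$ be a normal subgroup of finite index in $\Lambda$, to be chosen sufficiently small. Constants in $O$-terms may depend on $K$. Let $\cN$ be the set of normal subgroups $N\le K$ of $\Lambda$ such that $K/N$ is a finite $2$-group whose $\Lambda$-chief factors are centralized by $K_0$. For $N\in\cN$ let $\ell_0$ and $\ell'$ be the sums of $v_0$ and of $v'$ over these factors $V$, and put $\ell=\ell_0+\ell'=\log|K:N|$.

Intersection with $K$ maps the normal subgroups of index $c\cdot2^k$ to members of $\cN$ with $\ell\le k$. Its fibres have size $2^{O(k)}$, so it suffices to count these members.

We use the following construction. Let $N'\le N$ be normal in $\Lambda$ with $X=N/N'$ abelian, and let $M$ be a $\ZZ\Lambda$-module on which $N$ acts trivially. Pushing $N$ out along an equivariant homomorphism $\varphi\in\Hom_\Lambda(N',M)$ gives a central extension $U_\varphi$ of $X$ by $M$. The group $\Lambda$ acts on it, and $N$ acts by inner automorphisms. Suppose every $U_\varphi$ is abelian. We then obtain a homomorphism $\omega\colon\Hom_\Lambda(N',M)\to\Ext^1_{\ZZ\Lambda}(X,M)$ whose kernel consists of the maps extending to $N$. Therefore
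\begin{equation}\label{eq:step}
|\Hom_\Lambda(N',M)|=|\Hom_\Lambda(N,M)|\cdot|\mathrm{im}\,\omega|\,/\,|\Hom_\Lambda(X,M)|.
\end{equation}

The next lemma exploits the fact that powers of commutators are controlled by other commutators, as in the counting of $p$-groups in~\cite{JZ}.

\begin{lemma}\label{lem:proj}
Let $M$ be a finite $\FF_2\Lambda$-module that is projective over $B$ and over $D$. Suppose that
$$\chi(V)=\tfrac14\dim V\dim M-\tfrac12\big(v_0m_0+\tfrac14v'm'\big)$$
is nonnegative for all $V$, and let $\varepsilon>0$. If $K$ is sufficiently small, then for all $N\in\cN$,
$$\dim\Hom_\Lambda(N,M)\le\sum_V\chi(V)+\varepsilon\ell+O(1),$$
where $V$ runs over the $\Lambda$-chief factors of $K/N$.
\end{lemma}

\begin{proof}
The module $E=\Hom(V,M)$ is projective over $B$ and $D$. The Mayer--Vietoris sequence gives $H^2(\Lambda,E)=0$ and
$$\dim H^1(\Lambda,E)-\dim E^\Lambda=\dim E^r-\dim E^B-\dim E^D=\chi(V).$$
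Lift $M|_B$ and $M|_D$ to projective lattices over the $2$-adic integers. Both are free over $\langle r\rangle$, so they glue to a $\Lambda$-lattice $\mathbb L$ lifting $M$. Put $M_j=2^{-j}\mathbb L/\mathbb L$. Fix a large $s$ and let $K$ act trivially on $M_{2^s}$.

Put $N_i=N\gamma_i(K)$, where $\gamma_i$ denotes the lower central series, and $X_i=N_i/N_{i+1}$. For $J\in\{1,2,4,\ldots,2^{s-1}\}$ let $p_i$ be the rank of $2^JX_i$. A cyclic factor of order $2^a$ contributes less than $2a$ to $\sum_JJp_i$. We can therefore choose $J$ with
\begin{equation}\label{eq:J}
J\sum_ip_i\le2\ell/s.
\end{equation}
Below, $C$ denotes constants depending only on $M$.

For $i\ge2$ the pushouts of $N_i$ along maps $N_{i+1}\to M_{2J}$ are abelian. Indeed, $K$ acts trivially on both layers, so $[K,K]$ acts trivially on the pushout. So does $N$, whose image is central, and $N_i\le N[K,K]$.

Now fix $i\ge3$, put $X=X_i$, and let $Y=\mathrm{im}\,\omega\le\Ext^1_{\ZZ\Lambda}(X,M_J)$. Let $\Pi$ be the image of $\Hom_\Lambda(X,M_J)$ under the connecting map $\partial$ of
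$$0\to M_J\to M_{2J}\xrightarrow{\,2^J\,}M_J\to0.$$

We first bound the index of $\Pi$, using the exact sequence
$$0\to H^1(\Lambda,\Hom_\ZZ(X,M_J))\to\Ext^1_{\ZZ\Lambda}(X,M_J)\to\Ext^1_\ZZ(X,M_J)^\Lambda.$$
The connecting map $\Hom_\ZZ(X,M_J)\to\Ext^1_\ZZ(X,M_J)$ is bijective on each cyclic factor of $X$ of order at most $2^J$. Its kernel and cokernel thus have order at most $2^{CJp_i}$. Since $\Lambda$ has three generators, the same kind of bound holds for the cokernel of the induced map on $\Lambda$-invariants. So $\Pi$ has index at most $2^{CJp_i}|H^1(\Lambda,\Hom_\ZZ(X,M_J))|$.

Next we bound $Y\cap\Pi$. If $\omega(\varphi)\in\Pi$, then $\varphi$ extends to some $f\in\Hom_\Lambda(N_i,M_{2J})$, and $\omega(\varphi)=\pm\partial(2^Jf)$. The map $2^Jf\colon X\to M_J$ is determined by its values on the commutators $[u,g]$ with $u\in N_{i-1}$ and $g\in K$. These values describe the action of $K$ on the extension
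$$2^J\omega(f)\in\Ext^1_{\ZZ\Lambda}(X_{i-1},M_{2J}).$$
This class vanishes on the $2^J$-torsion of $X_{i-1}$. It therefore comes from the quotient by that torsion, which has rank $p_{i-1}$. Hence $|Y\cap\Pi|\le2^{CJp_{i-1}}$.

The module $\Hom_\ZZ(X,M_J)$ is filtered by the modules $\Hom(V,M)$, where $V$ runs over the composition factors of $X/2^JX$. By~\eqref{eq:step} and $\chi\ge0$, passing from $N_i$ to $N_{i+1}$ increases $\log|\Hom_\Lambda(\,\cdot\,,M_J)|$ by at most
$$\sum_{V\text{ in }X_i}\chi(V)+CJ(p_i+p_{i-1}).$$
The initial value at $N_3$ is $O(1)$, since $N_3/[N_3,K]$ is a section of $K/\gamma_4(K)$ and so has bounded rank. Now sum over $i$, use~\eqref{eq:J} with $s$ large, and note that $M\le M_J$.
\end{proof}

\begin{lemma}\label{lem:hull}
Let $W$ be a finite $\FF_2\Lambda$-module with $W^\Lambda=0$, and let $\varepsilon>0$. If $K$ is sufficiently small, then for all $N\in\cN$, with $\delta=\max\{\ell'-4\ell_0,0\}$,
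$$\dim\Hom_\Lambda(N,W)\le\frac{3\ell'-\delta}8\,w'+\frac\delta4\,w_0+\varepsilon\ell+O(1).$$
\end{lemma}

\begin{proof}
Put $d=\dim W^D$, so that $d\le w_0$. The subspaces $W^B$ and $W^D$ of $W^r$ meet trivially, so $\dim W^B\le w'/2$ by~\eqref{eq:fix}. The group $B/\langle r\rangle$ of order $2$ acts on $W^r$, so $w'/2+d\le2\dim W^B\le w'$. Thus $2d\le w'$.

Let $\mu\in\{2d,w'\}$. As a $B$-module, $W\oplus W$ has socle of dimension at most $w'$, so it embeds in a free module of dimension $4w'$. As a $D$-module, it embeds in a projective module of dimension $4w'$ whose $y$-fixed part has dimension $2\mu$. Over $\langle r\rangle$, each of these two modules is the sum of an injective hull of $W\oplus W$ and a free module. They are therefore isomorphic over $\langle r\rangle$ by a map fixing $W\oplus W$ pointwise. Gluing them gives a $\Lambda$-module $M\ge W\oplus W$, projective over $B$ and $D$, with
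$$\tfrac12\chi(V)=\tfrac14v'w'+\tfrac12v_0w'+\tfrac18\mu(v'-4v_0)\ge0.$$
Apply Lemma~\ref{lem:proj}, with $\mu=2d$ if $\ell'\ge4\ell_0$ and with $\mu=w'$ otherwise.
\end{proof}

Sections centralized by $\Lambda^0$ need a separate estimate.

\begin{lemma}\label{lem:centre}
Let $N\in\cN$. The number of normal subgroups of $\Lambda$ that contain $[N,\Lambda^0]$ and have index $2^z$ in $N$ is at most $2^{z(\ell'-z)/2+O(z+1)}$.
\end{lemma}

\begin{proof}
The abelian group $N/[N,\Lambda^0]$ is finite, because $\Lambda^0$ has finite abelianization. Let $T$ be its $2$-part, written additively. Put $\Lambda^1=\Lambda^0\langle r\rangle\cong D*_{\langle r\rangle}D$. Let $M_\pm$ be the Pr\"ufer $2$-group with $\Lambda^0$ acting trivially and $r$ acting as $\pm1$. Then $\Hom_{\Lambda^1}(N,M_\pm)$ is dual to $T/(1\mp r)T$.

Apply~\eqref{eq:step} for $\Lambda^1$ along a $\Lambda$-chief series of $K/N$. The group $K_0$ acts on each pushout through an elementary abelian $2$-group, so $K$ acts trivially and the pushouts are abelian. As $M_\pm$ is divisible, a factor $V$ contributes at most $\dim H^1(\Lambda^1,E)-\dim E^{\Lambda^1}$, where $E=V^*$.

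Restriction identifies $H^1(D,E)$ with $H^1(\langle r\rangle,E)$, and this space has dimension at most $\dim E^D$. By the Mayer--Vietoris sequence and~\eqref{eq:fix}, the contribution is at most
$$\dim E^r-2\dim E^D+\dim H^1(\langle r\rangle,E)\le v'/2.$$
So both groups $T/(1\mp r)T$ have order at most $2^e$, where $e=\ell'/2+O(1)$. The same bound holds for $|T^r|=|T/(1-r)T|$, and for $T/T^r\cong(1-r)T$, which is a quotient of $T/(1+r)T$.

Let $R\le T$ be $r$-invariant of index $2^z$. Put $R'=R+T^r$, $|T:R'|=2^{z_1}$ and $z_2=z-z_1$. Then $R'$ corresponds to a subgroup of $T/T^r$. Also $R$ corresponds to a subgroup of index $2^{z_2}$ in $R'/(1-r)R'$, a group of order $|T^r|$. An abelian $2$-group of order at most $2^e$ has at most $4\cdot2^{j(e-j)}$ subgroups of index $2^j$. The claim follows, since $z_1(e-z_1)+z_2(e-z_2)\le ze-z^2/2$.
\end{proof}

\begin{proposition}\label{pro:few}
The group $\Lambda$ has at most $2^{(5/34+o(1))k^2}$ normal subgroups of index $c\cdot2^k$.
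\end{proposition}

\begin{proof}
Let $N\in\cN$ with $\ell\le k$. Put $P=K/N$ and $Z=C_P(\Lambda^0)$, a central subgroup of $P$. If $uZ$ is fixed by $\Lambda^0$, then $g\mapsto[u,g]$ is a homomorphism $\Lambda^0\to Z$. It is trivial, as $\Lambda^0$ is generated by elements of order $5$. So $\Lambda^0$ has no nontrivial fixed points on $\bar P=P/Z$.

If $\bar P\ne1$, choose a minimal nontrivial $\Lambda$-invariant subgroup $V$ of $\bar P$, and define $W$ by $W/V=C_{\bar P/V}(\Lambda^0)$. The subgroup $V$ is central, and $u\mapsto(g\mapsto[u,g])$ is an equivariant embedding of $W$ in the module of cocycles $Z^1(\Lambda^0,V)$. Hence $W$ is an $\FF_2\Lambda$-module with $W^\Lambda=0$. It belongs to a finite list that depends on $K_0$ but not on $K$. As before, $\Lambda^0$ has no nontrivial fixed points on $\bar P/W$, so the step can be repeated.

We obtain a chain $K=N^{(0)}>\cdots>N^{(m)}\ge N$ in $\cN$, with $N^{(m)}/N=Z$ and each $N^{(j)}/N^{(j+1)}$ in the list. Choose $K$ so that Lemma~\ref{lem:hull} applies to the whole list. There are $2^{O(k)}$ possible sequences of modules. Given the sequence, $N^{(j+1)}$ is the kernel of a member of $\Hom_\Lambda(N^{(j)},W)$, where $W$ is the corresponding module. Put
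$$\Psi(\ell',\ell_0)=\tfrac1{16}\big(3\ell'^2-\delta^2\big),\qquad\delta=\max\{\ell'-4\ell_0,0\}.$$
The partial derivatives of $\Psi$ are the Lipschitz functions $(3\ell'-\delta)/8$ and $\delta/2$. By Lemma~\ref{lem:hull}, the logarithm of the number of choices at each step is at most the increase of $\Psi$ plus $\varepsilon k+O(1)$.

Let $\ell'$ and $\ell_0$ now refer to $N^{(m)}$, and let $|Z|=2^z$, so that $\ell'+\ell_0+z\le k$. By Lemma~\ref{lem:centre}, the logarithm of the number of subgroups $N$ with these parameters is at most
$$\Psi(\ell',\ell_0)+\tfrac12z(\ell'-z)+\varepsilon k^2+O(k).$$
Lowering $\ell_0$ to $\ell'/4$ does not change $\Psi$, so we may assume $\ell_0\le\ell'/4$. With $p=\ell_0-\ell'/14$ and $q=z-\ell'/7$ we then have
$$\tfrac5{34}(\ell'+\ell_0+z)^2-\Psi(\ell',\ell_0)-\tfrac12z(\ell'-z)=\tfrac5{34}(p+q)^2+p^2+\tfrac12q^2\ge0.$$
As $\varepsilon$ is arbitrary, the proposition follows.
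\end{proof}

\section{An application: half-arc-transitivity is typical}

A graph with a half-arc-transitive group is half-arc-transitive or arc-transitive. Since $5/34<3/20$, Propositions~\ref{pro:many} and~\ref{pro:few} yield the following.

\begin{theorem}\label{the:typical}
Let $c$ be an admissible odd number. Consider, up to isomorphism, the tetravalent edge-transitive graphs of girth $5$ and order $c\cdot2^k$ with one $5$-cycle through each edge. As $k\to\infty$, at least $2^{(3/20-o(1))k^2}$ of them are half-arc-transitive and at most $2^{(5/34+o(1))k^2}$ are arc-transitive. In particular, the proportion that are half-arc-transitive tends to $1$.
\end{theorem}

Taking $c=5$ shows that there are at least $n^{(3/20-o(1))\log n}$ tetravalent half-arc-transitive graphs of girth $5$ and order at most $n$.

The odd part was fixed so that only finitely many simple modules occur in Section~\ref{sec:few}. For $\lambda=2$ the relevant groups are cocompact groups of isometries of the hyperbolic plane, to which Lemma~\ref{lem:proj} does not apply. The following therefore remains open.

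\begin{question}
Does the proportion of half-arc-transitive graphs among all tetravalent edge-transitive graphs of girth $5$ and order at most $n$ tend to $1$?
\end{question}

\end{document}
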